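\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}

\begin{document}
\title{One inequality for iterative proportional fitting\\
and for infinite products of stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brossard and Leuridan proved that the backward products $M_n\cdots M_1$
of stochastic matrices have a finite variation when the diagonal entries
stay away from $0$ and the ratios $M_n(j,i)/M_n(i,j)$ are bounded. They
used this theorem to describe the two limit points of the iterative
proportional fitting procedure (IPFP) when the procedure diverges.

We give short, self-contained proofs of both results. They rest on one
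consequence of the triangle inequality: averaging a vector lowers its
weighted dispersion by at least a weighted sum of the displacements.
In each case, the convergence follows from a telescoping sum.

The conclusions are slightly stronger than the original ones. The theorem
on products holds for cut-balanced matrices, so it also covers
doubly-stochastic matrices. The even and odd subsequences of the IPFP
have a finite variation, with a bound independent of the initial matrix.
\end{abstract}

\noindent
Keywords: infinite products of stochastic matrices - iterative
proportional fitting - Sinkhorn algorithm - Gini mean difference.\\
MSC Classification: 15B51 - 62H17 - 68W40.

\section{Introduction}

\subsection{The fitting procedure}

The IPFP looks for a matrix with prescribed row and column sums by
rescaling the rows and the columns of a given matrix in turn.

Write $[p]=\{1,\ldots,p\}$. For a vector $w$ and a matrix $X$, set
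\[
w(A)=\sum_{i\in A}w_i,\qquad X(A,B)=\sum_{i\in A,\,j\in B}X(i,j),\qquad
\|X\|_1=\sum_{i,j}|X(i,j)|.
\]
The row and column sums of $X$ are denoted by $X(i,+)$ and $X(+,j)$, and
$\supp(X)$ is the set of positions of its non-zero entries.

Let $a$ and $b$ be probability vectors on $[p]$ and $[q]$, whose smallest
components $\ua$ and $\ub$ are positive. Set $R_i(X)=X(i,+)/a_i$ and
$C_j(X)=X(+,j)/b_j$. Given a non-negative $p\times q$ matrix $X_0$ with no
null row and no null column, the IPFP is the recursion
\begin{equation}\label{ipfp}
X_{2n+1}(i,j)=\frac{X_{2n}(i,j)}{R_i(X_{2n})},\qquad
X_{2n+2}(i,j)=\frac{X_{2n+1}(i,j)}{C_j(X_{2n+1})}.
\end{equation}
Multiplying $X_0$ by a positive constant does not affect $X_1$, so we
assume that $\|X_0\|_1=1$. All the matrices $X_n$ then have total mass $1$
and the same support. For $n\ge1$, the row sums of $X_n$ are given by $a$
if $n$ is odd, and its column sums are given by $b$ if $n$ is even.

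Call $\Gamma(a,b,X_0)$ the set of non-negative matrices with row sums $a$,
column sums $b$ and support contained in $\supp(X_0)$. A limit of $(X_n)$
must belong to this set, so the procedure diverges when the set is empty.

\subsection{Entropy and dispersion}

For non-negative matrices $X$ and $Y$ of total mass $1$, the relative
entropy is
\[
D(Y\|X)=\sum_{(i,j)\in\supp(Y)}Y(i,j)\ln\frac{Y(i,j)}{X(i,j)}\in[0,+\infty].
\]
It vanishes only when $Y=X$. We need it only to identify limits.

To prove that the limits exist, we use the \emph{dispersion} of a real
vector $x$ with respect to non-negative weights $w$, namely
\[
G_w(x)=\sum_{j,l}w_jw_l\,|x_j-x_l|.
\]
When $w$ is a probability, this is Gini's mean difference.

A sequence $(Z_n)$ of vectors or matrices has a \emph{finite variation} if
$\sum_n\|Z_{n+1}-Z_n\|_1<\infty$. Such a sequence converges.

\section{Known and new results}

The two main results of Brossard and Leuridan~\cite{BL} are their
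theorem~4, on the divergent IPFP, and their theorem~7, on infinite
products. They are contained in theorems~\ref{limits} and~\ref{products}
below. We also recover their theorems~5 and~8. No result of~\cite{BL} is
assumed, and we do not revisit their estimates of the rate of convergence
when $\Gamma(a,b,X_0)$ is non-empty.

We begin with the IPFP. The first statement involves the $L_1$-error
(see~\cite{P})
\[
e(X)=\sum_i|X(i,+)-a_i|+\sum_j|X(+,j)-b_j|.
\]

\begin{theo}[Finite variation of the IPFP]\label{variation}
For every $m\ge1$,
\[
\sum_{n\ge m}\|X_{n+2}-X_n\|_1\le\frac{2\,e(X_m)}{\ua\,\ub}
\le\frac{4}{\ua\,\ub}.
\]
In particular, the limits $E=\lim X_{2n}$ and $F=\lim X_{2n+1}$ exist.
\end{theo}

For example, take $a=b=(1/2,1/2)$ and
$X_0=\frac13\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$,
as in~\cite{BL}. For $n\ge1$, the matrix $X_n$ is
$\frac1{2n+2}\left(\begin{smallmatrix}1&n\\n+1&0\end{smallmatrix}\right)$
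or its transpose. The series above equals $\frac1{m+1}+\frac1{m+2}$, while
$e(X_m)=\frac1{m+1}$, so the bound has the right order.

The existence of $E$ and $F$ is due to Gietl and Reffel~\cite{GR}, who rely
on the theory of alternating entropy minimization of Csisz\'ar and
Tusn\'ady~\cite{CT}. Baradat and Ventre~\cite{BV} also work with the
entropy, and obtain the limiting marginals from auxiliary minimization
problems. Brossard and Leuridan first get the convergence of the marginals
from their theorem on products, and then use the entropy to show that each
subsequence has a single limit point. The proof below estimates the
increments directly, so it needs neither a candidate limit nor a
compactness argument. We have not found the bound of
theorem~\ref{variation} in the literature. For the decay of $e(X_m)$ when
$\Gamma(a,b,X_0)$ is non-empty, see Wang~\cite{W}.

\begin{theo}[The two limit points]\label{limits}
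There are partitions $\{I_1,\ldots,I_r\}$ of $[p]$ and
$\{J_1,\ldots,J_r\}$ of $[q]$, with $1\le r\le\min(p,q)$, for which the
ratios $\lambda_k=b(J_k)/a(I_k)$ increase strictly with $k$ and the
following holds. Set $a'_i=\lambda_ka_i$ for $i\in I_k$, and
$b'_j=b_j/\lambda_k$ for $j\in J_k$.
\begin{enumerate}
\item $R_i(X_{2n})\to\lambda_k$ for $i\in I_k$.
\item $C_j(X_{2n+1})\to1/\lambda_k$ for $j\in J_k$.
\item If $k<l$, every $X_n$ vanishes on $I_k\times J_l$.
\item If $k>l$ and $(i,j)\in I_k\times J_l$, then either $X_n(i,j)=0$ for
all $n$, or $X_n(i,j)^{1/n}\to(\lambda_l/\lambda_k)^{1/2}<1$.
\item $(X_{2n})$ converges to the unique minimizer of $D(\cdot\|X_0)$ on
$\Gamma(a',b,X_0)$.
\item $(X_{2n+1})$ converges to the unique minimizer of $D(\cdot\|X_0)$ on
$\Gamma(a,b',X_0)$.
\item $a'(I_k)=b(J_k)$ and $a(I_k)=b'(J_k)$ for all $k$. Every matrix in
$\Gamma(a',b,X_0)\cup\Gamma(a,b',X_0)$ vanishes outside
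$\bigcup_kI_k\times J_k$.
\item Let $D_1=\diag(a'_i/a_i)$ and $D_2=\diag(b_j/b'_j)$. Then $D_1S=SD_2$
for all $S\in\Gamma(a,b',X_0)$, and $S\mapsto D_1S$ is a bijection from
$\Gamma(a,b',X_0)$ onto $\Gamma(a',b,X_0)$.
\end{enumerate}
\end{theo}

The blocks can be computed one after the other from $a$, $b$ and
$\supp(X_0)$. The next statement is theorem~5 of~\cite{BL}; this block
structure is also studied in~\cite{A,BV,HHS}.

\begin{theo}[Finding the partitions]\label{partitions}
Fix $k\in[r]$, and let $P=I_k\cup\cdots\cup I_r$ and
$Q=J_k\cup\cdots\cup J_r$. Consider the pairs $(A,B)$ such that
$\emptyset\ne A\subset P$, $B\subset Q$ and $X_0$ vanishes on $A\times B$.
The ratio $a(A)/b(Q\setminus B)$ is maximal at $(I_k,Q\setminus J_k)$, and
every maximizing pair satisfies $A\subset I_k$ and
$B\supset Q\setminus J_k$.

If $k<r$, the maximum exceeds $a(P)/b(Q)$. If $k=r$, some non-negative
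matrix on $P\times Q$, with support contained in $\supp(X_0)$, has
marginals $(a_i/a(P))_{i\in P}$ and $(b_j/b(Q))_{j\in Q}$.
\end{theo}

Thus, if $r>1$, then $a(I_1)>b(J_1)$, and item~3 shows that
$\Gamma(a,b,X_0)$ is empty. If $r=1$, then $a'=a$ and $b'=b$, so items~5
and~6 give the classical convergence of the whole sequence $(X_n)$, in the
form stated by Csisz\'ar~\cite{C}.

We now turn to products of stochastic matrices.

\begin{theo}[Backward products]\label{products}
Let $\gamma>0$ and $\rho\ge1$. Let $M_1,M_2,\ldots$ be $d\times d$
stochastic matrices, each of which satisfies
\begin{equation}\label{hyp}
M(i,i)\ge\gamma\ \text{ for all }i\in[d],\qquad
M(S,S^c)\le\rho\,M(S^c,S)\ \text{ for all }S\subset[d].
\end{equation}
Then $(M_n\cdots M_1)_{n\ge1}$ has a finite variation, and hence a
stochastic limit $L$. If rows $i$ and $j$ of $L$ differ, then
$\sum_nM_n(i,j)$ and $\sum_nM_n(j,i)$ are finite.
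\end{theo}

The second condition in~\eqref{hyp} is called cut-balance~\cite{HT,TN}. It
follows by summation from the inequalities $M(i,j)\le\rho M(j,i)$ assumed
in theorem~7 of~\cite{BL}. It also holds with $\rho=1$ when $M$ is
doubly-stochastic, since both sides then equal $|S|-M(S,S)$. This gives
theorem~8 of~\cite{BL}.

Under~\eqref{hyp}, the convergence of the products and the assertion on the
series go back to Touri and Nedi\'c~\cite{TN}. Their Lyapunov function is a
weighted variance. It controls squared differences, and further arguments
are needed to reach the convergence. Bolouki and Malham\'e gave two other
proofs, one based on the sorted components of $M_n\cdots M_1V$~\cite{BM1},
and one on Sonin's decomposition-separation theorem~\cite{BM2}. The finite
variation in theorem~7 of~\cite{BL} is obtained by sorting the components
and analysing the cycles of the sorting permutation. For symmetric supports
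with non-zero entries bounded below, it is also related to Chazelle's
bounds on the $s$-energy~\cite{Ch}.

Our proof involves no sorting, and it reads both conclusions from the
single estimate~\eqref{energy}. It combines two earlier ideas.
\begin{itemize}
\item Brossard and Leuridan use the unweighted dispersion to treat
doubly-stochastic matrices. Lemma~\ref{key} is a weighted and rectangular
version of their lemma, proved by the same expansion. With weights, it
applies to all the matrices of theorem~\ref{products}, and directly to the
iterates of the IPFP.
\item The weights are Kolmogorov's absolute probabilities~\cite{K}, used as
in~\cite{TN}. Touri and Nedi\'c show that they can be chosen bounded away
from $0$, by considering a polytope of matrices; see~\cite{PFT} for an
extension. Lemma~\ref{weights} gives a direct proof of such a bound.
\end{itemize}

\section{Backward products of stochastic matrices}

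\subsection{Two lemmas}

The first lemma is the only part of this section needed for the IPFP.

\begin{lemm}\label{key}
Let $W$ be a non-negative rectangular matrix with positive row sums
$\alpha_i$ and with column sums $\beta_j$. Let $x$ be a real vector, and
set $y_i=\alpha_i^{-1}\sum_jW(i,j)x_j$. Then
\[
\sum_{i,j}\alpha_i\,W(i,j)\,|x_j-y_i|\le G_\beta(x)-G_\alpha(y).
\]
\end{lemm}

\begin{proof}
The quantities $T(i,k)=\sum_{j,l}W(i,j)W(k,l)\,|x_j-x_l|$ add up to
$G_\beta(x)$. For $i\ne k$, the triangle inequality gives
$T(i,k)\ge\alpha_i\alpha_k|y_i-y_k|$, and these lower bounds add up to
$G_\alpha(y)$. For $i=k$, the triangle inequality in the index $l$ alone
gives $T(i,i)\ge\sum_jW(i,j)\,\alpha_i\,|x_j-y_i|$.
\end{proof}

Set $\theta=\gamma/(1+\rho)<1$. Say that a row vector $\pi$ of length $d$
is \emph{spread} if $\pi(S)\ge\theta^{\,d-|S|}$ for every non-empty
$S\subset[d]$.

\begin{lemm}\label{weights}
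If $\pi$ is spread and $M$ is a stochastic matrix satisfying~\eqref{hyp},
then $\pi M$ is spread.
\end{lemm}

\begin{proof}
Fix a non-empty set $S$. If $\pi(k)\ge\rho\,\pi(S)$ for every $k\notin S$,
then
\begin{align*}
(\pi M)(S)-\pi(S)
&=\sum_{k\notin S}\pi(k)M(k,S)-\sum_{i\in S}\pi(i)M(i,S^c)\\
&\ge\pi(S)\,\big[\rho M(S^c,S)-M(S,S^c)\big]\ge0.
\end{align*}
Otherwise, $\pi(S\cup\{k\})\le(1+\rho)\pi(S)$ for some $k\notin S$, so
\[
(\pi M)(S)\ge\gamma\,\pi(S)\ge\theta\,\pi(S\cup\{k\})\ge\theta^{\,d-|S|}.
\qedhere
\]
\end{proof}

\subsection{Proof of theorem~\ref{products}}

Let $V_n$ be a fixed column of $M_n\cdots M_1$, so that $V_0$ is a vector
of the canonical basis and $V_n=M_nV_{n-1}$. Fix $N\ge1$, and define row
vectors by $\pi_N=(1,\ldots,1)$ and $\pi_{n-1}=\pi_nM_n$ for $1\le n\le N$.
Each $\pi_n$ has total mass $d$. Since $\pi_N$ is spread,
lemma~\ref{weights} shows that all components of all $\pi_n$ are at least
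$c=\theta^{\,d-1}$.

The matrix $W(i,j)=\pi_n(i)M_n(i,j)$ has row sums $\pi_n$ and column sums
$\pi_{n-1}$. Lemma~\ref{key}, with $x=V_{n-1}$ and $y=V_n$, gives
\[
c^2\sum_{i,j}M_n(i,j)\,|V_{n-1}(j)-V_n(i)|
\le G_{\pi_{n-1}}(V_{n-1})-G_{\pi_n}(V_n).
\]
The right-hand sides, for $1\le n\le N$, add up to at most
$G_{\pi_0}(V_0)\le d^2$. As $N$ is arbitrary,
\begin{equation}\label{energy}
\sum_{n\ge1}\sum_{i,j}M_n(i,j)\,|V_{n-1}(j)-V_n(i)|\le d^2/c^2.
\end{equation}

The terms with $i=j$ show that
$\gamma\sum_n\|V_n-V_{n-1}\|_1\le d^2/c^2$. This holds for every column, so
the products have a finite variation.

If rows $i$ and $j$ of $L$ differ, choose a column in which they differ.
Then $|V_{n-1}(j)-V_n(i)|$ has a positive limit, and~\eqref{energy} forces
$\sum_nM_n(i,j)<\infty$. The same holds with $i$ and $j$ exchanged.\qed

\section{Proof of theorem~\ref{variation}}

Set $g_n=G_b(C(X_n))$ for odd $n$, and $g_n=G_a(R(X_n))$ for even $n$.

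Let $n$ be odd, so that $X_n$ has row sums $a$. Apply lemma~\ref{key} to
$W=X_{n+1}$ and $x=C(X_n)$. Here $\beta=b$, $\alpha_i=a_iR_i(X_{n+1})$ and
$W(i,j)x_j=X_n(i,j)$. Hence
\[
y_i=\frac{a_i}{\alpha_i}=\frac1{R_i(X_{n+1})}
\qquad\text{and}\qquad W(i,j)\,y_i=X_{n+2}(i,j).
\]
Moreover $G_\beta(x)=g_n$, and $G_\alpha(y)=g_{n+1}$ because
\[
\alpha_i\alpha_k|y_i-y_k|=a_ia_k\,|R_k(X_{n+1})-R_i(X_{n+1})|.
\]
Finally, $X_n(+,j)\le1$ implies $X_{n+1}(i,j)\ge\ub\,X_n(i,j)$, so
$\alpha_i\ge\ua\,\ub$. The lemma therefore yields
\begin{equation}\label{step}
\ua\,\ub\;\|X_{n+2}-X_n\|_1\le g_n-g_{n+1}.
\end{equation}
Exchanging rows and columns proves~\eqref{step} for even $n\ge2$.

Summing over $n\ge m$ bounds the series by $g_m/(\ua\,\ub)$. The inequality
$|s-t|\le|s-1|+|t-1|$ gives $g_m\le2e(X_m)$. Also $e(X_m)\le2$, since one
marginal of $X_m$ is exact and the other is a probability vector.\qed

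\section{Proof of theorems~\ref{limits} and~\ref{partitions}}

Once $E$ and $F$ are known to exist, their description comes from passing
to the limit in~\eqref{ipfp}. The arguments for items~3 to~6 and for
theorem~\ref{partitions} are adapted from~\cite{BL}.

\subsection{Proof of theorem~\ref{limits}}

\paragraph{The blocks (items 1 and 2).}
The bound $\alpha_i\ge\ua\,\ub$ above, and its analogue for columns, show
that all row and column sums of $E$ and $F$ are positive. Set
$u_i=R_i(E)$ and $v_j=1/C_j(F)$. By~\eqref{ipfp},
\[
E(i,j)=u_iF(i,j)=v_jF(i,j).
\]
Thus $E$ and $F$ have the same support, and $u_i=v_j$ on it. This support
meets every row and every column, so $u$ and $v$ take the same values
$\lambda_1<\cdots<\lambda_r$, with $r\le\min(p,q)$. Set
\[
I_k=\{i:u_i=\lambda_k\},\qquad J_k=\{j:v_j=\lambda_k\}.
\]
The matrix $E$ vanishes outside $\bigcup_kI_k\times J_k$, so
$\lambda_ka(I_k)=E(I_k,J_k)=b(J_k)$. This proves items~1 and~2 and the
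equalities in item~7. It also shows that $E\in\Gamma(a',b,X_0)$ and
$F\in\Gamma(a,b',X_0)$.

\paragraph{Entries outside the blocks (items 3 and 4).}
Let $(i,j)\in\supp(X_0)$. By~\eqref{ipfp}, the ratio $X_{n+1}(i,j)/X_n(i,j)$
tends to $1/u_i$ along even $n$ and to $v_j$ along odd $n$. Hence
$X_n(i,j)^{1/n}\to(v_j/u_i)^{1/2}$, which is item~4. Since $X_n(i,j)\le1$,
we also get $v_j\le u_i$ on $\supp(X_0)$, which is item~3.

\paragraph{Matrices with the limiting marginals (items 7 and 8).}
A sum of the form $\sum_{i,j}Y(i,j)(s_i+t_j)$ depends on $Y$ only through
its marginals. So, for $Y\in\Gamma(a',b,X_0)$,
\[
\sum_{i,j}Y(i,j)(u_i-v_j)=\sum_{i,j}E(i,j)(u_i-v_j)=0.
\]
All terms on the left are non-negative, hence $u_i=v_j$ on $\supp(Y)$. The
same argument applies to $\Gamma(a,b',X_0)$, with $F$ in place of $E$. This
proves item~7.

Since $D_1=\diag(u)$ and $D_2=\diag(v)$, it follows that $D_1S=SD_2$ for
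$S\in\Gamma(a,b',X_0)$. The first expression has row sums $a'$, and the
second has column sums $b$. Likewise,
$D_1^{-1}Y=YD_2^{-1}\in\Gamma(a,b',X_0)$ for $Y\in\Gamma(a',b,X_0)$. This
proves item~8.

\paragraph{Minimality (items 5 and 6).}
On $\supp(X_0)$, the quantity $\ln(X_{2n}(i,j)/X_0(i,j))$ has the form
$s_i+t_j$. So, for every $Y\in\Gamma(a',b,X_0)$,
\[
D(Y\|X_0)-D(Y\|X_{2n})=D(E\|X_0)-D(E\|X_{2n}),
\]
and all four terms are finite. As $n\to\infty$, we have
$D(E\|X_{2n})\to0$ and $D(Y\|X_{2n})\to D(Y\|E)$ in $[0,+\infty]$. We obtain
the Pythagorean identity
\[
D(Y\|X_0)=D(E\|X_0)+D(Y\|E),
\]
which shows that $E$ is the unique minimizer. The proof for $F$ is the
same, with $X_{2n+1}$ in place of $X_{2n}$.\qed

\subsection{Proof of theorem~\ref{partitions}}

Let $(A,B)$ be one of the pairs considered. The rows of $E$ indexed by $A$
vanish outside the columns $Q\setminus B$, so
\[
\lambda_k\,a(A)\le a'(A)=E(A,Q\setminus B)\le b(Q\setminus B).
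\]
The ratio is therefore at most $1/\lambda_k$. This value is attained at
$(I_k,Q\setminus J_k)$, which is an admissible pair by item~3.

Suppose that $(A,B)$ attains it. Equality in the first inequality forces
$A\subset I_k$. Then $E(A,Q\setminus B)\le b(J_k\setminus B)$, so equality
in the second one forces $Q\setminus B\subset J_k$.

If $k<r$, then $b(Q)=\sum_{l\ge k}\lambda_la(I_l)>\lambda_ka(P)$, that is,
$1/\lambda_k>a(P)/b(Q)$. If $k=r$, the restriction of $E/b(J_r)$ to
$I_r\times J_r$ has the required marginals.\qed

\end{document}
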